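\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\mathsf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\subjclass[2020]{20M13; 11B30, 13A05, 13F05}

\begin{document}

\title[Catenary degrees and distances in Krull monoids]{The catenary degree and the set of distances of Krull monoids with class groups of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and prime divisors in all classes. We determine the catenary degree and the set of distances of $H$ for all but finitely many groups $G$ of rank two, and for almost all finite abelian groups. For $G=C_n^r$ with fixed $r \ge 2$, we prove that the catenary degree and the maximal distance are asymptotic to $rn/2$.
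\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{1}

Let $H$ be a commutative cancellative monoid in which every non-unit is a product of atoms. Two classical invariants measure how far apart the factorizations of an element can lie.
\begin{itemize}
\item The {\it catenary degree} $\mathsf c (H)$ is the smallest $N$ such that any two factorizations of an element can be transformed into each other by steps replacing at most $N$ atoms by at most $N$ atoms.
\item The {\it set of distances} $\Delta (H)$ consists of all differences between consecutive factorization lengths of elements of $H$.
\end{itemize}
Factoriality means that $\mathsf c (H)=0$, half-factoriality that $\Delta (H) = \emptyset$, and length-factoriality that a variant of $\mathsf c (H)$, the equal catenary degree, vanishes. Geroldinger and Zhong characterized the length-factorial Krull monoids (\cite{Ge-Zh21}). By their result and the classical one on half-factoriality, a Krull monoid with prime divisors in all classes has none of the three properties once its class group has more than four elements. For all larger class groups, the problem is to find the values of the invariants.

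Suppose from now on that $H$ is a Krull monoid with prime divisors in all classes (for example, the multiplicative monoid of the ring of integers of a number field), and that its class group is
\[
G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}\,, \quad \text{where} \quad 1 = n_0 \mid n_1 \mid \ldots \mid n_r \quad \text{and} \quad |G| \ge 3 \,.
\]
Then $\mathsf c (H)$ and $\Delta (H)$ depend only on $G$, and we denote them by $\mathsf c (G)$ and $\Delta (G)$. Geroldinger and Yuan proved that $\Delta (G)$ is an interval with minimum $1$ (\cite{Ge-Yu12}). Geroldinger, Grynkiewicz, and Schmid (\cite{GGS11a}) reduced the study of $\mathsf c (G)$, under a mild condition on the Davenport constant $\mathsf D (G)$, to products of two atoms. Their paper also contains upper bounds and the lower bound
\begin{equation} \label{lower}
\max \Big\{ n_r, \ 1 + \sum_{i=1}^r \Big\lfloor \frac{n_i}{2} \Big\rfloor \Big\} \le 2 + \max \Delta (G) \le \mathsf c (G) \,.
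\end{equation}
Precise values are scarce. The groups with $\mathsf c (G) \in \{3, 4, \mathsf D (G)-1, \mathsf D (G)\}$ have been classified (\cite{GGS11a, Ge-Zh15}). The infinite families among them are the cyclic groups, the elementary $2$-groups, and the groups $C_2 \oplus C_{2n}$ and $C_2^{r-1} \oplus C_4$. Some further small groups have been treated individually, most recently $C_4^3$ (\cite{Ge-Li-Ya26}); see also \cite{Fa-Ge19, Ge16}. To our knowledge, not even the asymptotic behaviour of $\mathsf c (C_n \oplus C_n)$ or of $\max \Delta (C_n \oplus C_n)$ was known.

Our first main result settles the problem for all but finitely many groups of rank two.

\begin{theorem} \label{1.1}
There is $N \in \N$ with the following property. If $H$ is a Krull monoid with prime divisors in all classes and with class group $C_m \oplus C_n$, where $m \mid n$ and $n \ge N$, then
\[
\mathsf c (H) = \begin{cases} n+1 & \text{if $m=n$ and $n$ is even}, \\ n & \text{otherwise}, \end{cases} \qquad \text{and} \qquad \Delta (H) = [1, \mathsf c (H)-2] \,.
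\]
\end{theorem}

The second main result holds in every rank. It says that each invariant of $G$ which is comparable with the exponent contributes at most about half of the exponent, and that the others are negligible.

\begin{theorem} \label{1.2}
For every $r \in \N$ and every $\eps > 0$ there is $M \in \N$ with the following property. If $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 = n_0 \mid n_1 \mid \ldots \mid n_r$, and if $s \in [1,r]$ satisfies $n_r \ge M n_{r-s}$, then
\[
\mathsf c (G) \le \max \Big\{ n_r, \ \Big( \frac{s}{2} + \eps \Big) n_r \Big\} \,.
\]
\end{theorem}

We record three corollaries. For $s=1$, the bound of Theorem \ref{1.2} meets the lower bound \eqref{lower}, and this case covers most groups.

\begin{corollary}[{\bf Almost all class groups}] \label{1.3}~
\begin{enumerate}
\item For every $r \in \N$ there is $M \in \N$ such that every group $G$ as in Theorem \ref{1.2} with $n_r \ge M n_{r-1}$ satisfies
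\[
\mathsf c (G) = \exp (G) \quad \text{and} \quad \Delta (G) = [1, \exp (G)-2] \,.
\]
\item Among the isomorphism classes of abelian groups of order at most $x$, the proportion of those satisfying these two equations tends to $1$ as $x \to \infty$.
\end{enumerate}
\end{corollary}

For $s=r$, we obtain a counterpart of Girard's asymptotic formula $\mathsf D (C_n^r) \sim rn$ (\cite{Gi18}).

\begin{corollary}[{\bf Homocyclic class groups}] \label{1.4}
For every $r \ge 2$, both $\mathsf c (C_n^r)$ and $\max \Delta (C_n^r)$ are asymptotic to $rn/2$ as $n \to \infty$.
\end{corollary}

In Theorem \ref{1.1} and in Corollary \ref{1.3}, equality holds throughout \eqref{lower}. From rank three on, this fails in general, even asymptotically.

\begin{corollary}[{\bf Groups exceeding the lower bound}] \label{1.5}
Let $r, m \ge 3$ and $G = C_m \oplus C_{2m}^{r-1}$. Then $\mathsf c (G) \ge 2 + \max \Delta (G) \ge rm$, and $rm$ exceeds the left side of \eqref{lower} by $\lceil m/2 \rceil - 1$. For fixed $r$, we have $\mathsf c (G) \sim rm$ as $m \to \infty$.
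\end{corollary}

Since transfer homomorphisms preserve sets of lengths, all statements on distances also hold for transfer Krull monoids over $G$. The constants $N$ and $M$ produced by our proofs are very large. We do not settle the rank two groups of exponent less than $N$, and for $r \ge 3$ we do not decide whether $\mathsf c (C_n^r) = 1 + r \lfloor n/2 \rfloor$ for all large $n$.

Both proofs start from Lemma \ref{2.4}: after removing few atoms, a zero-sum sequence has bounded support and is divisible only by atoms of bounded length. In Section \ref{3}, we combine this with exchanges of terms between two atoms. In Section \ref{4}, we lift the remaining sequence to a lattice, where the exponent of $G$ can be replaced by a nearby prime.

\section{Background on Krull monoids and zero-sum sequences} \label{2}

We follow the notation of \cite{Ge-HK06}, and we set $[a,b] = \{x \in \Z \colon a \le x \le b\}$ for $a, b \in \R$. Let $G$ be a finite abelian group with $|G| \ge 3$ and exponent $n$. A {\it sequence} over $G$ is an element
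\[
S = g_1 \cdot \ldots \cdot g_{l} = \prod_{g \in G} g^{\vp_g (S)}
\]
of the free abelian monoid with basis $G$. It has length $|S| = l$, sum $\sigma (S) = g_1 + \ldots + g_l$, and support $\supp (S) = \{g_1, \ldots, g_l\}$, and we set $-S = (-g_1) \cdot \ldots \cdot (-g_l)$. The sequences with sum zero form a Krull monoid $\mathcal B (G)$, whose atoms are the minimal zero-sum sequences. The Davenport constant $\mathsf D (G)$ is the maximal length of an atom, and every sequence of length $\mathsf D (G)$ has a nonempty zero-sum subsequence. We call an atom of length two a {\it pair}, and we call a sequence {\it short} if its length lies in $[1,n]$.

If $H$ is a Krull monoid with class group $G$ and prime divisors in all classes, then $H$ and $\mathcal B (G)$ have the same catenary degree and the same set of distances (\cite[Theorem 3.4.10]{Ge-HK06}). For $B \in \mathcal B (G)$, let $\mathsf L (B)$ be the set of lengths of its factorizations. Let $\daleth (G)$ be the maximum of $\min ( \mathsf L (UV) \setminus \{2\})$ over all atoms $U, V$ with $\mathsf L (UV) \ne \{2\}$. By \cite[Lemma 3.2, Proposition 4.1, and Theorem 4.2]{GGS11a}, the left side of \eqref{lower} is at most $\daleth (G)$, and
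\begin{equation} \label{daleth}
\daleth (G) \le 2 + \max \Delta (G) \le \mathsf c (G) \le \max \big\{ \lfloor \mathsf D (G)/2 + 1 \rfloor, \ \daleth (G) \big\} \,.
\end{equation}
We use the following known results.

\begin{lemma} \label{2.1}~
\begin{enumerate}
\item Let $G = C_m \oplus C_n$ with $m \mid n$. Then $\mathsf D (G) = m+n-1$. Every sequence over $G$ of length $3n-2$ has a short zero-sum subsequence, and it has a zero-sum subsequence of length $n$ or $2n$.
\item For every $r \in \N$ there is $\kappa_r \in \N$ such that, for all $n \in \N$, every sequence over $C_n^r$ of length $\kappa_r n$ has a short zero-sum subsequence.
\item For every $r \in \N$, we have $\mathsf D (C_n^r) \sim rn$ as $n \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., see \cite[Theorem 5.8.3]{Ge-HK06} and \cite[Theorem 6.7]{Ga-Ge06} (or \cite[Theorem 4.1]{GGS11b}). Item 2. is due to Alon and Dubiner (\cite{Al-Du95}), and 3. is due to Girard (\cite{Gi18}; see \cite{GGWZ26} for a sharper result).
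\end{proof}

We say that $X \in \mathcal B (G)$ is {\it critical} if $\{2\} \subsetneq \mathsf L (X)$ and
\[
k = k(X) = \min \big( \mathsf L (X) \setminus \{2\} \big) > n \,.
\]
If $\daleth (G) > n$, then there is a critical $X$ with $k (X) = \daleth (G)$.

Let $X = \prod_{i \in I} g_i$ be critical. We call $i \in I$ a {\it position} of the element $g_i$. A sign vector $\omega \in \{1,-1\}^I$ has the two {\it sides}
\[
X_{\omega}^+ = \prod_{\omega_i = 1} g_i \qquad \text{and} \qquad X_{\omega}^- = \prod_{\omega_i = -1} g_i \,,
\]
and $\omega$ is a {\it splitting} if both sides are atoms. We make frequent use of the following observation.
\begin{equation} \label{star}
\text{\it An atom in a factorization of $X$ of length at least three divides no side of a splitting.}
\end{equation}
Indeed, otherwise it would be equal to this side, and the product of the remaining atoms would be an atom. Hence both sides of a splitting have length at least $k \ge 3$, and $0 \notin \supp (X)$. Since $X$ is a product of two atoms, we also have
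\begin{equation} \label{order}
\ord (g) \ge \vp_g (X)/2 \quad \text{for all} \quad g \in G \,.
\end{equation}

Let $\omega$ be a splitting. For $g \in G$, we set $\mu_{\omega} (g) = \min \{ \vp_g (X_{\omega}^+), \vp_g (X_{\omega}^-) \}$. For $E \subset I$, let $\omega^E$ arise from $\omega$ by changing the signs on $E$. We say that $E$ is
\begin{itemize}
\item a {\it move} of $\omega$ if $\sum_{i \in E} \omega_i g_i = 0$ (equivalently, both sides of $\omega^E$ have sum zero);
\item a {\it short move} if it is a move with $|E| \in [1,n]$;
\item an {\it admissible move} if $\omega^E$ is a splitting.
\end{itemize}
Since $\omega^{I \setminus E} = - \omega^E$, the complement of an admissible move is admissible.

\begin{lemma} \label{2.2}
Let $X$ be critical, let $\omega$ be a splitting, and let $E$ be a move of $\omega$.
\begin{enumerate}
\item If $|E| < k$, then $E$ is admissible. In particular, short moves are admissible.
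\item Let $a \in G$ and let $E' \subset E$ consist of at most $\mu_{\omega} (a)$ positions of $a$, all having the same sign. If $|E \setminus E'| < n$, then $E$ is admissible.
\item Let $x, -x \in \supp (X)$ with $2x \ne 0$, and let $I_x$ be the set of positions of $x$ and of $-x$. Then $\omega_i g_i$ takes the same value $x_{\omega} \in \{x,-x\}$ for all $i \in I_x$. Every admissible move contains $I_x$ or is disjoint from it, and $|I_x| \le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. and 2. Suppose that $E$ is not admissible. Then the two sides of $\omega^E$ can be factored into at least three, and hence at least $k$, atoms altogether. So $I$ has a partition into at least $k$ parts, each of which carries an atom and has constant sign under $\omega^E$. By \eqref{star}, every part meets $E$. This proves 1.

In the situation of 2., say $\omega_i = 1$ for $i \in E'$. At least two parts are disjoint from $E \setminus E'$. They meet $E'$, whence the product of their atoms divides $X_{\omega}^- a^{|E'|}$. By \eqref{star}, each of these two atoms contains $a$ more than $\vp_a (X_{\omega}^-)$ times. This contradicts $|E'| \le \vp_a (X_{\omega}^-)$.

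3. No side of a splitting contains both $x$ and $-x$. This gives the first assertion, and applying it to $\omega^E$ gives the second. If $|I_x| > n$, then any $n$ positions of $I_x$ form a short move, which contradicts the second assertion.
\end{proof}

The next example provides critical sequences with many splittings.

\begin{example} \label{2.3}
Let $r, m \ge 2$ and $\Lambda = 2m \Z^r + \Z (m, \ldots, m)$. Then $G = \Z^r/\Lambda \cong C_m \oplus C_{2m}^{r-1}$. Let $e_1, \ldots, e_r \in G$ be the images of the unit vectors, and let $X = \prod_{i=1}^r e_i^m (-e_i)^m$. The nonzero points of $\Lambda$ in $[-m,m]^r$ are precisely the points $(\pm m, \ldots, \pm m)$. Thus the atoms dividing $X$ are the pairs $e_i(-e_i)$ and the sequences $U = \prod_{i=1}^r (\pm e_i)^m$, and $X = U(-U)$ for each such $U$. Therefore $\mathsf L (X) = \{2, rm\}$.
\end{example}

The proof of the following lemma uses the familiar device of a maximal dissociated family.

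\begin{lemma} \label{2.4}
For all $r, C \in \N$ and $\eps > 0$ there are $\ell \in \N$ and $\delta > 0$ with the following property. If $G$ has rank at most $r$ and sufficiently large exponent $n$, then every $B \in \mathcal B (G)$ with $|B| \le Cn$ can be written as $B = RR'$ with $R, R' \in \mathcal B (G)$ such that
\begin{enumerate}
\item[{\bf (R1)}] $R'$ is a product of at most $\eps n$ atoms;
\item[{\bf (R2)}] every atom dividing $R$ has length at most $\ell$;
\item[{\bf (R3)}] $\vp_g (R) \ge \delta n$ for all $g \in \supp (R)$, whence $|\supp (R)| \le C/\delta$;
\item[{\bf (R4)}] if $B$ is critical, then every factorization of $R$ has length at least $k (B) - \eps n$ and is part of a factorization of $B$ of length at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
We set $\ell = \lceil 3C/\eps \rceil$. If $B$ is critical, we first remove two atoms of a factorization of length $k(B)$. Then we remove atoms of length greater than $\ell$ as long as possible, which takes at most $\eps n/3$ steps. We fix a factorization of the remaining sequence $B_1$. For $q \in \N$, let $\mathcal W_q$ be the set of atoms occurring at least $q$ times in it.

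We choose distinct $A_1, \ldots, A_t \in \mathcal W_q$ and elements $h_i \in \supp (A_i)$, with $t$ maximal, such that the sums $c_1h_1 + \ldots + c_th_t$ with $c_i \in [0,q]$ are pairwise distinct. Then $(q+1)^t \le n^r$, and $G_0 = \supp (A_1 \cdot \ldots \cdot A_t)$ has at most $\ell t$ elements.

Let $A \in \mathcal W_q$ and $g \in \supp (A) \setminus G_0$. By the maximality of $t$, there is a relation $cg + c_1h_1 + \ldots + c_th_t = 0$ with $c \in [1,q]$ and $c_i \in [-q,q]$. Thus
\[
g^c \prod_{c_i > 0} h_i^{c_i} \prod_{c_i < 0} (h_i^{-1}A_i)^{|c_i|}
\]
is a zero-sum subsequence of $B_1$. It is divisible by an atom $g^jS$ with $j \in [1, \ell]$, $|S| < \ell$, and $\supp (S) \subset G_0$. Given $j$ and $S$, the equation $jg = - \sigma (S)$ has at most $\ell^r$ solutions. Hence at most $\ell t + \ell^{r+1} (\ell t+1)^{\ell}$ elements occur in the atoms of $\mathcal W_q$. Therefore $|\mathcal W_q| \le f(t)$ for a polynomial $f$ with nonnegative coefficients depending only on $r$ and $\ell$. In particular,
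\[
|\mathcal W_1| \le f (r \log_2 n) \qquad \text{and} \qquad |\mathcal W_{\lceil \sqrt n \rceil}| \le f(2r) \,.
\]
We set $\delta = \eps/(3f(2r))$, and we obtain $R$ from $B_1$ by removing all atoms that occur fewer than $\delta n$ times in the fixed factorization. For large $n$, we have removed at most
\[
2 + \eps n/3 + \sqrt n \, f (r \log_2 n) + \delta n f(2r) \le \eps n
\]
atoms altogether. This proves {\bf (R1)}--{\bf (R3)}. If $B$ is critical, then the removed atoms and any factorization of $R$ form a factorization of $B$ of length at least three, whence {\bf (R4)} holds.
\end{proof}

\section{Proof of Theorem \ref{1.1}} \label{3}

Throughout this section, let $G = C_m \oplus C_n$ with $m \mid n$, and let $X = \prod_{i \in I} g_i \in \mathcal B (G)$ be critical. Then $|X| \le 2 \mathsf D (G) < 4n$, and we use Lemma \ref{2.4} with $r=2$ and $C=4$. We need three lemmas. The existence of short zero-sum subsequences in long zero-sum sequences is well known (see \cite{FGWZZ12}). The usual trick of appending zeros gives the refinement in the first lemma.

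\begin{lemma} \label{3.1}~
\begin{enumerate}
\item For all $h_1,h_2,h_3 \in G$, there is a nonzero $(c_1,c_2,c_3) \in [-n^{2/3}, n^{2/3}]^3$ with $c_1h_1+c_2h_2+c_3h_3=0$.
\item Let $K$ be a move of a splitting $\omega$, and let $F \subset K$ with $|F| \in \{1,2\}$ and $|K \setminus F| \ge 2n-1$. Then $K$ contains a short move $E$ with $F \subset E$ or $F \cap E = \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set $[0, n^{2/3}]^3$ has more than $n^2 \ge |G|$ elements.

2. Let $S = \prod_{i \in K \setminus F} (\omega_i g_i)$. If $|S| \ge 3n-2$, we are done by Lemma \ref{2.1}.1. Otherwise, we append $3n-2-|S| \le n-1$ zeros to $S$ and take a zero-sum subsequence of length $n$ or $2n$. Deleting the appended zeros yields a nonempty move $E' \subset K \setminus F$ with $|E'| \le n$ or $|E'| \ge |S|-n+2$. In the latter case, $K \setminus E'$ is a short move containing $F$.
\end{proof}

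Next we show that no element occurs often on both sides of a splitting.

\begin{lemma} \label{3.2}
Let $0 < \gamma < 1$. If $n$ is sufficiently large in terms of $\gamma$, then $\mu_{\omega} (a) < \gamma n$ for every splitting $\omega$ and every $a \in G$.
\end{lemma}

\begin{proof}
Assume that some $a \in G$ occurs at least $\gamma n$ times on both sides of some splitting. We set $q = \lfloor \gamma n/3 \rfloor$, so that $\vp_a (X) \ge 6q$ and $\ord (a) \ge 3q$. Let $X = RR'$, $\ell$, and $\delta$ be as in Lemma \ref{2.4} with $\eps = \gamma/10$, and let $\Omega = \supp (R)$. We choose a splitting $\omega$ for which
\[
\Psi (\omega) = \min \{2q, \mu_{\omega} (a) \} + n^{3/4} \sum_{g \in \Omega} \min \{ \ell, \mu_{\omega} (g) \}
\]
is maximal. Then $\mu_{\omega} (a) \ge 2q - n^{3/4} \ell |\Omega| \ge q$.

Let $J \subset I$ consist of $\min \{2q, \mu_{\omega}(a)\}$ positions of $a$ of each sign and, for every $g \in \Omega \setminus \{a\}$, of $\min \{\ell, \mu_{\omega} (g)\}$ positions of $g$ of each sign. Thus $J$ is a disjoint union of moves with two elements. We set $\Omega' = \{ g \in \Omega \colon \mu_{\omega} (g) < \ell \}$ and note that $a \notin \Omega'$. For $g \in \Omega'$, let $P_g$ be the set of positions of $g$ outside $J$, so that $|P_g| \ge \delta n - 2 \ell$. By the maximality of $\Psi (\omega)$, every splitting that agrees with $\omega$ on $J$ maximizes $\Psi$ and is constant on each $P_g$.

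Let $W$ be an atom in a factorization of $R$. By {\bf (R4)} and \eqref{star}, there are $g, h \in \supp (W)$ with $\vp_g (X_{\omega}^+) < \vp_g (W) \le \ell$ and $\vp_h (X_{\omega}^-) < \vp_h (W) \le \ell$. Then $g, h \in \Omega'$, and $g \ne h$ by {\bf (R3)}. Therefore
\begin{equation} \label{vertical}
\sum_{g \in \Omega'} |P_g| \ge 2 (1-\eps) n - 2 \ell |\Omega| > n \,.
\end{equation}

By Lemma \ref{3.1}.2, the move $I \setminus J$ is a disjoint union of a move $E_0$ with $|E_0| < 2n$ and of short moves $E_1, \ldots, E_t$. Every union of some of the sets $E_0, \ldots, E_t$ is admissible, because it or its complement is a disjoint union of short moves. Hence every $P_g$ is contained in one of these sets.

Suppose that $P_g$ and $P_h$ lie in different ones. We take a relation $c_1g+c_2h+c_3a=0$ as in Lemma \ref{3.1}.1. Since $\ord (a) \ge 3q$, we have $(c_1,c_2) \ne (0,0)$. The signs on $P_g$ and on $P_h$ can be changed independently. So some splitting, which agrees with $\omega$ on $J$, has a short move consisting of $|c_1|$ positions from $P_g$, $|c_2|$ positions from $P_h$, and $|c_3|$ positions of $a$ from $J$. This move increases $\Psi$ by at least $n^{3/4} - n^{2/3}$, a contradiction. By \eqref{vertical}, it follows that all $P_g$ are contained in $E_0$.

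Now we take all but one of the positions of each $P_g$, together with $q$ positions of $a$ from $J$ that lie on a side containing $a$ at least $3q$ times. By \eqref{vertical} and the choice of $\eps$, these are at least $2n > \mathsf D (G)$ positions. So they contain a nonempty move $Y \cup Y'$ with $Y \subset E_0$ and $Y' \subset J$. Since $\ord (a) > q$, we have $Y \ne \emptyset$. Moreover,
\[
\omega' := \omega^{Y \cup Y'} = (\omega^{E_0})^{(E_0 \setminus Y) \cup Y'} \,,
\]
and one of the sets $Y$ and $E_0 \setminus Y$ has fewer than $n$ elements. Thus Lemma \ref{2.2}.2, applied to $\omega$ or to $\omega^{E_0}$, shows that $\omega'$ is a splitting. In passing from $\omega$ to $\omega'$, no summand of $\Psi$ decreases. One summand increases, because $\omega'$ is not constant on some $P_g$. This is a contradiction.
\end{proof}

The third lemma confines the elements of high multiplicity to an admissible move with at most $2n$ positions. The choice of a sign pattern in its proof is a known argument for set systems of VC-dimension one (cf. \cite{Ku99}).

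\begin{lemma} \label{3.3}
Let $0 < \delta, \eps < 1$ and $\Omega = \{ g \in G \colon \vp_g (X) \ge \delta n\}$. If $n$ is sufficiently large in terms of $\delta$ and $\eps$, then some splitting has an admissible move $K$ with $|K| \le 2n$ which contains all but at most $\eps n$ of the positions of elements of $\Omega$.
\end{lemma}

\begin{proof}
We may suppose that $\Omega \ne \emptyset$, and we use Lemma \ref{3.2} with $\gamma = \eps \delta/8$. Consider all admissible moves, of all splittings, that contain at least $\delta n/2$ positions of every $g \in \Omega$. The set $I$ is one of them, and we let $K$ be one of minimal size. Let $\mathcal S$ be the set of all splittings $\omega$ for which $\omega^K$ is a splitting too. Then $\mathcal S = - \mathcal S$. If $E \subset K$ is a short move of $\omega \in \mathcal S$, then it is also a short move of $\omega^K$, whence
\begin{equation} \label{closed}
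\omega^E \in \mathcal S \qquad \text{and} \qquad \omega^{K \setminus E} \in \mathcal S \,.
\end{equation}

Let $\omega \in \mathcal S$ and $g \in \Omega$. At least $\delta n/4 \ge \gamma n$ positions of $g$ in $K$ have the same sign. Applying Lemma \ref{3.2} to $\omega$ and to $\omega^K$, we see that outside $K$ there are fewer than $\gamma n$ positions of $g$ of either sign. Since $|\Omega| \le 4/\delta$, the set $K$ misses at most $\eps n$ positions of elements of $\Omega$. Furthermore, $K$ contains at least $3 \delta n/4$ positions of every $g \in \Omega$. Thus \eqref{closed} and the minimality of $K$ yield the following assertion.

\smallskip
\noindent
{\bf A.} Every short move $E \subset K$ of any $\omega \in \mathcal S$ contains more than $\delta n/4$ positions of some $g \in \Omega$.
\smallskip

In particular, every $\omega \in \mathcal S$ has a constant sign $\omega (g)$ on the positions of $g \in \Omega$ in $K$. We call $(\omega (g))_{g \in \Omega}$ the {\it pattern} of $\omega$. By {\bf A} and Lemma \ref{3.1}.1, on any three distinct elements of $\Omega$ some combination of signs, and hence also its negative, occurs in no pattern.

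We fix $x \in \Omega$. For $y \in \Omega$ and $u \in \{1,-1\}$, let $\mathcal P (y,u)$ be the set of patterns having sign $1$ at $x$ and sign $u$ at $y$. We choose $y$ and $u$ such that $\mathcal P (y,u)$ is nonempty and as small as possible, and we claim that it is a singleton. Otherwise, two of its patterns differ at some $g \in \Omega \setminus \{x,y\}$. If $y=x$, then $\mathcal P (g,1)$ is nonempty and smaller. If $y \ne x$, then a missing combination on $(x,y,g)$ has the form $(1,-u,v)$, whence $\emptyset \ne \mathcal P (g,v) \subsetneq \mathcal P (y,u)$. This proves the claim.

Let $\omega \in \mathcal S$ have the unique pattern of $\mathcal P (y,u)$, and let $F \subset K$ consist of one position of each element of $\{x,y\}$. Assume that $|K| > 2n$, and let $E$ be as in Lemma \ref{3.1}.2. If $F \cap E = \emptyset$, then $\omega^E$ has the same pattern as $\omega$. So $E$ contains no position of an element of $\Omega$, contrary to {\bf A}. If $F \subset E$, then $\omega^{K \setminus E}$ has the same pattern as $\omega$. So the admissible move $E$ contains all positions in $K$ of elements of $\Omega$, contrary to the minimality of $K$.
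\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
We have $\lfloor \mathsf D (G)/2+1 \rfloor \le n$, and $\Delta (G)$ is an interval with minimum $1$. By \eqref{lower} and \eqref{daleth}, it suffices to prove the following for all large $n$: if $X \in \mathcal B (G)$ is critical, then $m=n$, $n$ is even, and $k = k(X) = n+1$.

We set $\eps = 10^{-3}$ and $\theta = 13 \eps$, we take $\ell$ and $\delta < 1$ from Lemma \ref{2.4}, and we set $\Omega = \{g \in G \colon \vp_g (X) \ge \delta n\}$. By Lemma \ref{3.3}, at most $(2+\eps)n$ terms of $X$ lie in $\Omega$. By \eqref{order}, we have $2g \ne 0$ for all $g \in \Omega$. The proof has four steps.

\medskip
\noindent
{\bf Step 1.} {\it We have $m=n$, and $G$ has a basis $(x,y)$ such that each of $x,-x,y,-y$ occurs at least $(1/2-5\eps)n$ times in $X$, and at most $11 \eps n$ other terms of $X$ lie in $\Omega$.}

Let $X = RR'$ be as in Lemma \ref{2.4}, and choose a factorization of $R$ with as few pairs as possible. It has at least $(1-\eps)n$ atoms, and $|R| \le (2+\eps)n$. Thus it has at least $3(1-\eps)n - (2+\eps)n = (1-4\eps)n$ pairs.

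Suppose that three distinct pairs $h_i(-h_i)$ occur at least $n^{2/3}$ times each. Lemma \ref{3.1}.1 gives a nonempty zero-sum sequence $A = \prod_{i=1}^3 (\pm h_i)^{|c_i|}$ that is not divisible by any pair. Then $A(-A)$ is a product of $|A|$ pairs of our factorization, and factoring $A$ and $-A$ instead reduces the number of pairs, a contradiction.

Since $|\Omega| \le 4/\delta$, at most two distinct pairs account for at least $(1-5\eps)n$ atoms together. By Lemma \ref{2.2}.3, no pair occurs more than $n/2$ times. So there are two such pairs $x(-x)$ and $y(-y)$, and the assertions on the multiplicities follow. In particular,
\begin{equation} \label{letters}
(1-10\eps) n \le |I_x|, \, |I_y| \le n \,.
\end{equation}

Let $\omega$ be a splitting, and assume that $\alpha x_{\omega} + \beta y_{\omega} = 0$ for some nonzero $(\alpha, \beta) \in [-n/2,n/2]^2$. By symmetry, we may suppose that $0 \le \alpha \le |\beta|$, and after repeated doubling that $n/4 \le |\beta| \le n/2$. If $\beta < 0$, we replace $\beta$ by $\beta + n$. Now $\beta \in [n/4, 3n/4]$ and $\alpha + \beta \le n$. Thus $\alpha$ positions from $I_x$ and $\beta$ positions from $I_y$ form a short move, which contradicts Lemma \ref{2.2}.3. Hence $\langle x,y \rangle \cong C_n \oplus C_n$, and Step 1 is complete.

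We call $x,-x,y,-y$ the {\it letters}, and $x(-x)$ and $y(-y)$ the {\it letter pairs}.

\medskip
\noindent
{\bf Step 2.} {\it Let $X = B_1B_2$, where $B_1, B_2 \in \mathcal B (G)$ are not both atoms, and let $h \in \{x,y\}$. Then}
\begin{equation} \label{manypairs}
\min \{ \vp_h (B_1), \vp_{-h} (B_1) \} + \min \{ \vp_h (B_2), \vp_{-h} (B_2) \} \ge (1/2 - \theta) n \,.
\end{equation}
{\it Moreover, every factorization of $X$ of length at least three contains each letter pair at least $(1/2-\theta)n$ times.}

If $B_1$ or $B_2$ is empty, then \eqref{manypairs} follows from Step 1. Otherwise, we apply Lemma \ref{2.4} to $B_1$ and to $B_2$. We obtain factorizations of $B_1$ and $B_2$ with at least $k > n$ atoms altogether, all but $2 \eps n$ of which have length at most $\ell$ and support in $\Omega$. By Step 1, at least $(1-\theta)n$ of these consist of letters, and so they are letter pairs. As no pair occurs more than $n/2$ times, \eqref{manypairs} follows. For the second statement, we apply \eqref{manypairs} to the product $B_1$ of those atoms of the factorization that contain $-h$ but not $h$.

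\medskip
By Lemmas \ref{3.3} and \ref{2.2}.3, some splitting has an admissible move $K \supset I_x \cup I_y$ with $|K| \le 2n$. We choose such a set $K$ of minimal size, and we let $\mathcal S$ be the set of all splittings $\omega$ for which $\omega^K$ is a splitting. As before, \eqref{closed} holds.

We call $g \in G$ {\it small} if $g = \alpha x + \beta y$ with $|\alpha|, |\beta| \le 2 \theta n$, and then we set $\|g\| = |\alpha|+|\beta|$. We call $g$ {\it central} if $g = \alpha x + \beta y$ with $|\alpha - n/2|, |\beta - n/2| \le \theta n$. These notions do not depend on the signs of $x$ and $y$. Sums and differences of two central elements are small.

\medskip
\noindent
{\bf Step 3.} {\it Let $i \in I \setminus K$. Then $g_i$ is small or central. If $g_i$ is central, then $k=n+1$ and $g_i \in \langle x_{\omega} - y_{\omega} \rangle$ for all $\omega \in \mathcal S$.}

Let $\omega \in \mathcal S$. We write $g_i = \alpha x_{\omega} + \beta y_{\omega}$ and $-g_i = \alpha' x_{\omega} + \beta' y_{\omega}$ with coefficients in $[0,n-1]$. The splittings $\omega$ and $-\omega^K$ agree on $K$ and differ at $i$.

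Suppose that $\alpha < |I_x|$ and $\beta < |I_y|$. Then $i$, together with $\alpha$ positions from $I_x$ and $\beta$ positions from $I_y$, is a move of one of these two splittings. Since $(\alpha, \beta) \ne (0,0)$, it is not admissible by Lemma \ref{2.2}.3. After the move, a pair $x(-x)$ lying within one side uses one changed and one unchanged position of $I_x$. So \eqref{manypairs} gives $\min \{\alpha, n - \alpha\} \ge (1/2-\theta)n$. The same holds for $\beta$, whence $g_i$ is central. Likewise, $g_i$ is central if $\alpha' < |I_x|$ and $\beta' < |I_y|$.

Suppose that neither case occurs. Since $\alpha + \alpha' \le n$ and $\beta + \beta' \le n$, it follows from \eqref{letters} that $\max \{\alpha, \alpha'\} \ge |I_x|$ and $\max \{\beta, \beta'\} \ge |I_y|$, and that $g_i$ is small.

If $g_i$ is central, then both non-admissible moves exist. Their sizes are $1+\alpha+\beta$ and $1+2n-\alpha-\beta$, and both are at least $k \ge n+1$ by Lemma \ref{2.2}.1. Thus $k=n+1$ and $\alpha+\beta=n$, whence $g_i = \alpha (x_{\omega}-y_{\omega})$.

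\medskip
\noindent
{\bf Step 4.} {\it We have $k=n+1$, and $n$ is even.}

Among the factorizations of $X$ of length at least three, we choose one with as few letter pairs as possible, and we realize it by a partition of $I$. We call one of its atoms {\it deficient} if at most one of its positions lies in $K$. A deficient atom contains at most one letter.

\smallskip
\noindent
{\bf B.} Let $W$ be a subproduct of the factorization consisting of deficient atoms, and let $\lambda$ be the number of letters in $W$. If a subsequence $S$ of $W$ contains no letters and has small sum, then $\|\sigma (S)\| \le \lambda$.
\smallskip

\noindent
{\it Proof of} {\bf B}. Let $T$ be the sequence of $\|\sigma (S)\|$ letters with sum $-\sigma (S)$. By Step 2, $T(-T)$ is a product of $|T|$ letter pairs of our factorization, and at least three further letter pairs remain. We refactor
\[
W T (-T) = (ST) \cdot \big( S^{-1}W (-T) \big) \,.
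\]
The first factor is divisible by no letter pair, and a factorization of the second one has at most $\lambda$ letter pairs. By minimality, $|T| \le \lambda$. \hfill $\Box$
\smallskip

Let $\omega \in \mathcal S$. By \eqref{star}, neither $\omega$ nor $\omega^K$ is constant on the positions of a deficient atom. Hence at least two of its positions lie outside $K$. The terms at these positions are neither zero nor letters, so they are not small by {\bf B}. By Step 3, they are central. Since $|K| \le 2n < 2k$, a deficient atom exists, and Step 3 gives $k=n+1$.

Assume that $n$ is odd, and suppose first that $|K| = 2n$. By Lemma \ref{3.1}.2, $K$ contains a short move $E$ of $\omega$. It meets $I_x \cup I_y$ by \eqref{closed} and the minimality of $K$. By Lemma \ref{2.2}.3 and \eqref{letters}, it contains one of the sets $I_x$, $I_y$ and is disjoint from the other. Applying Step 3 to $\omega$ and to $\omega^E$, we find a central element in $\langle x-y \rangle \cap \langle x+y \rangle = \{0\}$, a contradiction.

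Thus $|K| \le 2n-1$, and there are at least two deficient atoms. The sum of two central terms outside $K$ is small and lies in $\langle x_{\omega} - y_{\omega} \rangle$, so its norm is even. If the two terms belong to the same deficient atom, then {\bf B} shows that their sum is zero. Hence two deficient atoms have the form $g(-g)$ and $h(-h)$ with $g$ and $h$ central. Now {\bf B}, with $\lambda = 0$, gives $g+h=g-h=0$. So $2g=0$ and $g \ne 0$, which is impossible for odd $n$.
\end{proof}

\section{Proof of Theorem \ref{1.2} and of its corollaries} \label{4}

The last step of the following proof is Olson's group algebra argument (\cite{Ol69}). We apply it to an auxiliary elementary $p$-group, and so we need no assumption on the prime divisors of $|G|$.

\begin{proof}[Proof of Theorem \ref{1.2}]
We set $n = n_r$ and $m = n_{r-s}$, and we suppose that $\eps < 1$. A quantity is called {\it bounded} if it is bounded in terms of $r$ and $\eps$. We take $M$ sufficiently large, and we note that $n \ge n/m \ge M$.

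The group $G$ embeds into $C_m^{r-s} \oplus C_n^s$, which has a subgroup $C_{n/m}^s$ with quotient $C_m^r$. Splitting off subsequences of length at most $m$ whose sums lie in this subgroup, we obtain from Lemma \ref{2.1} that
\[
\mathsf D (G) \le m \, \mathsf D (C_{n/m}^s) + \kappa_r m \le (s + \eps) n \,.
\]
In view of \eqref{daleth}, and since $\eps$ is arbitrary, it suffices to show that every critical $X \in \mathcal B (G)$ satisfies
\begin{equation} \label{goal}
k = k (X) \le \Big( \frac{s}{2} + (r+2) \eps \Big) n \,.
\end{equation}
Let $X = RR'$, $\ell$, and $\delta$ be as in Lemma \ref{2.4} with $C = 2r+2$, and let $\Omega = \supp (R)$. We fix a prime $p$ with $(1+\eps)n \le p \le (1+2\eps)n$. The proof has four steps.

\medskip
\noindent
{\bf Step 1.} {\it Lifting to a lattice.}

Let $\Lambda \subset \Z^{\Omega}$ be the subgroup generated by the multiplicity vectors of the atoms dividing $R$, and let $\Gamma = \Z^{\Omega}/\Lambda$. For $g \in \Omega$, let $\tilde g \in \Gamma$ be the class of the corresponding unit vector. There is a homomorphism $\Gamma \to G$ with $\tilde g \mapsto g$, and a subsequence of $R$ has sum zero in $G$ if and only if it has sum zero in $\Gamma$. Let $\overline \Gamma \cong \Z^d$ be the quotient of $\Gamma$ by its torsion subgroup, viewed as a lattice in $\R^d$, and let $\bar g$ be the image of $\tilde g$. We write $\bar \sigma (S) \in \overline \Gamma$ for the sum of the images of the terms of a sequence $S$ over $\Omega$.

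Since $|\Omega|$ and $\ell$ are bounded, there are only boundedly many possibilities for $\Gamma$ together with its generators. All bounds below come from this fact. For example, if $\bar g = 0$, then $g$ has bounded order, contrary to \eqref{order}. Thus $\bar g \ne 0$, and likewise $2g \ne 0$, for all $g \in \Omega$.

We claim that $d \le s$. Let $A$ be a product of $|\Omega|$ atoms, each dividing $R$, with $\supp (A) = \Omega$, and set $\delta' = \delta/(1+\ell |\Omega|)$. Suppose that $\sum_{g \in \Omega} c_g g = 0$ for integers $c_g$ with $c = \max |c_g| \le \delta' n$. Then the numbers $c_g + c \, \vp_g (A)$ are the multiplicities of a zero-sum subsequence of $R$, whence $(c_g)_{g \in \Omega} \in \Lambda$. So if $d > s$, then $s+1$ elements of $\Omega$ with linearly independent images generate a subgroup $G'$ of $G$ with $|G'| \ge (\delta' n)^{s+1}$. On the other hand,
\[
|G'| = |G'/mG'| \cdot |mG'| \le m^{s+1} (n/m)^s \le n^{s+1}/M \,.
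\]
For large $M$ this is a contradiction, and the claim follows.

\medskip
\noindent
{\bf Step 2.} {\it The convex set}
\[
Z = \Big\{ \sum_{g \in \Omega} t_g \bar g \colon t_g \in \R, \ 0 \le t_g \le \vp_g (R) \Big\} \subset \R^d
\]
{\it contains no nonzero point of $p \overline \Gamma$.}

Assume that $p \bar \lambda = \sum t_g \bar g \in Z$, where $\lambda \in \Gamma$ has nonzero image $\bar \lambda$. We set
\[
t_g' = \frac{n}{p} \, t_g + \Big( 1 - \frac{n}{p} \Big) \frac{\vp_g (R)}{2} \,.
\]
Since $\bar \sigma (R) = 0$, we have $n \bar \lambda = \sum t_g' \bar g$. Each $t_g'$ has distance at least $\eps \delta n/4$ from $0$ and from $\vp_g (R)$. The element $n \lambda - \sum \lfloor t_g' \rfloor \tilde g$ has bounded image in $\overline \Gamma$, and the torsion subgroup of $\Gamma$ is finite. Hence this element equals $\sum c_g \tilde g$ with bounded integers $c_g$. So the numbers $\lfloor t_g' \rfloor + c_g$ are the multiplicities of a subsequence of $R$ whose sum in $\Gamma$ is $n \lambda \ne 0$. Its sum in $G$ is zero, because $nG = \{0\}$. This contradicts Step 1.

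\medskip
\noindent
{\bf Step 3.} {\it A factorization with few pairs.}

We choose a factorization of $R$ with as few pairs as possible, and we call an atom {\it frequent} if it occurs at least $\sqrt n$ times in it. The number of distinct atoms dividing $R$ is bounded. By {\bf (R4)}, the number $k'$ of occurrences of frequent atoms therefore satisfies
\begin{equation} \label{frequent}
k' \ge k - 2 \eps n \,.
\end{equation}
Let $e_1(-e_1), \ldots, e_t(-e_t)$ be the distinct frequent pairs, where $t \in \N_0$. We now call the elements $\pm e_j$ the {\it letters}.

The vectors $\bar e_1, \ldots, \bar e_t$ are linearly independent. Otherwise, there is a nonempty zero-sum sequence $A$ of bounded length which consists of letters and is not divisible by any pair. Replacing the $|A|$ pairs with product $A(-A)$ by factorizations of $A$ and of $-A$ would reduce the number of pairs.

Let $V \subset \R^d$ be the span of $\bar e_1, \ldots, \bar e_t$, with the norm $\| \sum \alpha_j \bar e_j \| = \sum |\alpha_j|$. We call $g \in \Omega$ {\it outer} if $\bar g \notin V$. No atom dividing $R$ has exactly one outer term.

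\smallskip
\noindent
{\bf C.} Let $W$ be a frequent atom with $|W| \ge 3$ and with at most two outer terms. Then $W$ contains a letter. If $W$ has no outer term and exactly one of its terms is a letter $e$, then $\bar e$ is not a primitive vector of $\overline \Gamma$.
\smallskip

\noindent
{\it Proof of} {\bf C}. We write $W = T_0 S_1 \cdot \ldots \cdot S_q$, where $T_0$ consists of the letters of $W$. If there are two outer terms, then their product is one of the $S_i$. Every other $S_i$ is a single term. Thus $\bar \sigma (S_i) \in V$ for all $i \in [1,q]$. There are a bounded $f \in \N$ and sequences $T_1, \ldots, T_q$ of letters such that each $S_i^f T_i$ has sum zero in $\Gamma$ and $|T_i| = f \| \bar \sigma (S_i) \|$.

We have $\bar \sigma (T_1 \cdot \ldots \cdot T_q) = \bar \sigma (T_0^f)$, and $T_0$ contains no two opposite letters. Therefore $T_1 \cdot \ldots \cdot T_q = T_0^f P$, where $P$ is a product of boundedly many frequent pairs, and
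\[
W^f P = (S_1^f T_1) \cdot \ldots \cdot (S_q^f T_q) \,.
\]
No $S_i^fT_i$ is divisible by a pair (two outer terms of $W$ are not opposite, because $|W| \ge 3$). So the minimality of our factorization forces $P$ to be empty, whence
\[
|T_0| = \| \bar \sigma (S_1) \| + \ldots + \| \bar \sigma (S_q) \| \,.
\]
If $T_0$ were empty, then some $S_i$ would be a single term and the right side would be positive. Thus $W$ contains a letter. Now suppose that $T_0 = e$ and that there is no outer term. Then $q \ge 2$, the nonzero lattice vectors $\bar \sigma (S_i)$ have sum $- \bar e$, and their norms have sum $1$. Hence each of them has the form $- \alpha \bar e$ with $0 < \alpha < 1$, and so $\bar e$ is not primitive. \hfill $\Box$

\medskip
\noindent
{\bf Step 4.} {\it Counting modulo $p$.}

We choose a linear form $\psi \colon \R^d \to \R$ which vanishes on $V$ and satisfies $\psi (\bar g) \ne 0$ for all outer $g \in \Omega$. To every frequent atom $W$ we assign two vectors $u, v \in \overline \Gamma$ as follows.
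\begin{itemize}
\item If $W$ has no outer term and at least two of its terms are letters, then $u$ and $v$ are the images of two such terms. This case includes the frequent pairs.
\item If $W$ has no outer term and exactly one of its terms is a letter $e$, then $u = \bar e$ and $v = - \bar e$.
\item If $W$ has exactly two outer terms, then $\psi$ takes opposite values on their images. We let $u$ be the image on which $\psi$ is positive, and $v$ the image of a letter of $W$.
\item If $W$ has at least three outer terms, then $\psi$ has the same sign on the images of two of them, say $g$ and $h$. We set $(u,v) = \pm (\bar g, \bar h)$, with the sign for which $\psi (u)$ and $\psi (v)$ are positive.
\end{itemize}
By {\bf C}, these cases are exhaustive. The set $\{ \bar \sigma (S) \colon S \text{ divides } W \}$ is symmetric about the origin, and in each case it contains $0$, $u$, $v$, and $u+v$. Running through all occurrences of frequent atoms, we obtain vectors $w_1, \ldots, w_{2k'} \in \overline \Gamma$ all of whose subsums lie in $Z$. Each $w_i$ equals some $\pm \bar e_j$ or satisfies $\psi (w_i) > 0$.

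Let $a_j$ and $b_j$ be the numbers of indices $i$ with $w_i = \bar e_j$ and with $w_i = - \bar e_j$. We claim that $a_j + b_j < p$. Suppose that $\bar e_j$ is primitive. By {\bf C}, the second case above does not occur with $e = \pm e_j$. So $a_j+b_j \le \vp_{e_j} (X) + \vp_{-e_j} (X) \le n$ by Lemma \ref{2.2}.3. Otherwise, $\bar e_j = f \lambda$ with $\lambda \in \overline \Gamma$ and $f \ge 2$. The convex set $Z$ contains $a_j f \lambda$ and $-b_j f \lambda$, so Step 2 implies that $a_j, b_j < p/2$. This proves the claim.

In the group algebra $\F_p [\overline \Gamma]$, with basis $(\mathsf t^w)_{w \in \overline \Gamma}$, we consider
\[
\Phi = \prod_{i=1}^{2k'} (1 - \mathsf t^{w_i}) \,.
\]
A vanishing subsum of the $w_i$ involves no vector on which $\psi$ is positive. Since $\bar e_1, \ldots, \bar e_t$ are linearly independent, the coefficient of $\mathsf t^0$ in $\Phi$ is
\[
\prod_{j=1}^t \sum_{\nu \ge 0} \binom{a_j}{\nu} \binom{b_j}{\nu} = \prod_{j=1}^t \binom{a_j+b_j}{a_j} \,,
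\]
which is nonzero in $\F_p$. By Step 2, no $\mathsf t^w$ with $0 \ne w \in p \overline \Gamma$ occurs in $\Phi$. Thus $\Phi$ has nonzero image in
\[
\F_p [\overline \Gamma/p \overline \Gamma] \cong \F_p [z_1, \ldots, z_d]/(z_1^p, \ldots, z_d^p) \,.
\]
This image is a product of $2k'$ elements of the maximal ideal $(z_1, \ldots, z_d)$. Therefore $2k' \le d (p-1) \le s (1+2\eps) n$, and together with \eqref{frequent} this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
1. Theorem \ref{1.2}, with $s=1$ and $\eps = 1/2$, gives $\mathsf c (G) \le n_r$. The assertion follows from \eqref{lower}, since $\Delta (G)$ is an interval with minimum $1$.

2. A finite abelian group is determined by the quotients $d_1 = n_r/n_{r-1}$, $d_2 = n_{r-1}/n_{r-2}, \ldots$. These are arbitrary positive integers, almost all equal to $1$, and the group has order $\prod_{j \ge 1} d_j^{\,j}$. For fixed $(d_j)_{j \ge 2}$, there are at most $x \prod_{j \ge 2} d_j^{-j}$ groups of order at most $x$. By 1., only finitely many values of $d_1$ give a group violating one of the two equations. The sum of $\prod_{j \ge 2} d_j^{-j}$ over all $(d_j)_{j \ge 2}$ equals $\prod_{j \ge 2} \zeta (j) < \infty$. By dominated convergence, the number of exceptional groups of order at most $x$ is $o(x)$, whereas there are at least $\lfloor x \rfloor$ groups of order at most $x$.
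\end{proof}

\begin{proof}[Proof of Corollary \ref{1.4}]
Let $\eps > 0$. By \eqref{lower} and by Theorem \ref{1.2} with $s=r$, all large $n$ satisfy
\[
1 + r \lfloor n/2 \rfloor \le 2 + \max \Delta (C_n^r) \le \mathsf c (C_n^r) \le (r/2 + \eps) n \,. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.5}]
By Example \ref{2.3} and \eqref{daleth}, we have $rm \le 2 + \max \Delta (G) \le \mathsf c (G)$. The left side of \eqref{lower} equals $1 + \lfloor m/2 \rfloor + (r-1)m$. The asymptotic formula follows from Theorem \ref{1.2} with $s=r$ and $n_r = 2m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al-Du95}
N. Alon and M. Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

\bibitem{FGWZZ12}
Y. Fan, W. Gao, G. Wang, Q. Zhong, and J. Zhuang, \emph{On short zero-sum subsequences of zero-sum sequences}, Electron. J. Combin. \textbf{19} (2012), no.~3, Paper 31.

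\bibitem{Fa-Ge19}
Y. Fan and A. Geroldinger, \emph{Minimal relations and catenary degrees in Krull monoids}, J. Commut. Algebra \textbf{11} (2019), 29--47.

\bibitem{Ga-Ge06}
W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{GGWZ26}
W. Gao, A. Geroldinger, G. Wang, and X. Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{Ge16}
A. Geroldinger, \emph{Sets of lengths}, Amer. Math. Monthly \textbf{123} (2016), 960--988.

\bibitem{GGS11a}
A. Geroldinger, D.J. Grynkiewicz, and W.A. Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

\bibitem{GGS11b}
A. Geroldinger, D.J. Grynkiewicz, and W.A. Schmid, \emph{Zero-sum problems with congruence conditions}, Acta Math. Hungar. \textbf{131} (2011), 323--345.

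\bibitem{Ge-HK06}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

\bibitem{Ge-Li-Ya26}
A. Geroldinger, C. Lin, and W. Yang, \emph{On the arithmetic of Krull monoids with small class groups}, arXiv:2612.09651.

\bibitem{Ge-Yu12}
A. Geroldinger and P. Yuan, \emph{The set of distances in Krull monoids}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1203--1208.

\bibitem{Ge-Zh15}
A. Geroldinger and Q. Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354.

\bibitem{Ge-Zh21}
A. Geroldinger and Q. Zhong, \emph{A characterization of length-factorial Krull monoids}, New York J. Math. \textbf{27} (2021), 1347--1374.

\bibitem{Gi18}
B. Girard, \emph{An asymptotically tight bound for the Davenport constant}, J. \'Ec. polytech. Math. \textbf{5} (2018), 605--611.

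\bibitem{Ku99}
C. Kuhlmann, \emph{On teaching and learning intersection-closed concept classes}, Computational Learning Theory (EuroCOLT 1999), Lecture Notes in Comput. Sci., vol. 1572, Springer, 1999, pp.~168--182.

\bibitem{Ol69}
J.E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\end{thebibliography}

\end{document}
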